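\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\sd}{\mathbf s}
\newcommand{\td}{\mathbf t}
\newcommand{\bi}{\mathbf i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\bU}{\overline{\mathcal U}}
\newcommand{\cF}{\mathcal F}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\bLP}{\overline{\mathcal{LP}}}
\newcommand{\tB}{\widetilde B}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\fr}{\mathrm f}
\newcommand{\vpi}{\varpi}
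\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\lc}{lc}

\title[A short proof of the full Berenstein--Zelevinsky conjecture]
{Quantum cluster structures on simple algebraic groups and the full Berenstein--Zelevinsky conjecture: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qin and Yakimov proved that the Berenstein--Zelevinsky quantum seeds of all signed words define one cluster structure on a quantum double Bruhat cell. They deduced that the quantized coordinate ring of a simply connected simple algebraic group is a partially compactified upper quantum cluster algebra. We give short proofs of both theorems, in the opposite order. The second follows from the observation that the valuation of a prime frozen variable is monomial in every quantum seed. It places all cluster variables in the quantized coordinate ring, where a quantum minor can be recognized by its weight, its Peter--Weyl degree and one leading coefficient. Canonical and triangular bases are not used.
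\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantum cluster structures on quantized coordinate rings}
Let $G$ be a connected, simply connected complex simple algebraic group with Weyl group $W$. To each reduced word for an element $(u,w)\in W\times W$, called a signed word, Berenstein, Fomin and Zelevinsky \cite{BFZ} attached a seed of generalized minors on the double Bruhat cell $G^{u,w}$. Berenstein and Zelevinsky quantized these seeds and conjectured that each of them makes $R_q[G^{u,w}]$ an upper quantum cluster algebra \cite[Conjecture 10.10]{BZ}. Goodearl and Yakimov \cite{GY} proved this for unshuffled words, and Shen and Weng \cite{SW} proved that the classical seeds are mutation equivalent. Two questions remained.

\medskip
\noindent\textbf{Problem 1.} \emph{Are the quantum seeds of different signed words related by mutations?}

\smallskip
\noindent\textbf{Problem 2.} \emph{Does one obtain $R_q[G]$ from the seeds of the open cell by leaving the frozen variables uninverted?}
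\medskip

Qin and Yakimov \cite{QY} answered both affirmatively. For Problem 1 they compare dual canonical bases with common triangular bases, using the presentations and the twist map constructed in \cite{GY}. They then solve Problem 2 by choosing, for each frozen variable, a seed that restricts to a cell of codimension one. Their results are the starting point of the integral theory in \cite{OQY}. For the classical case of Problem 2 see \cite[Appendix B]{QY} and \cite{Oya}.

We show that Problem 2 can be solved in a single seed, and that its solution reduces Problem 1 to an elementary computation.

\subsection{Statements of main results}
Write $\sd(\bi)$ for the Berenstein--Zelevinsky seed of a signed word $\bi$, recalled in Section \ref{sec:seeds}. The symbols $\cA$ and $\cU$ denote quantum cluster and upper cluster algebras with inverted frozen variables, and $\bU$ denotes the partially compactified upper algebra. We prove the two main theorems of \cite{QY} in full.

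\begin{theoremA}
Let $u,w\in W$. For every signed word $\bi$ for $(u,w)$, $\sd(\bi)$ is a quantum seed of $R_q[G^{u,w}]$ and
\[
R_q[G^{u,w}]=\cU(\sd(\bi))=\cA(\sd(\bi)).
\]
Any two of these seeds are related by mutations and a relabeling of the vertices.
\end{theoremA}

\begin{theoremB}
For every signed word $\bi$ for $(w_0,w_0)$, where $w_0$ is the longest element of $W$,
\[
R_q[G]=\bU(\sd(\bi)).
\]
\end{theoremB}

Theorem B comes from the criterion below. It replaces \cite[Theorem C]{QY}, in which the inclusion $A\subset\bU$ is a hypothesis that has to be established separately. An element $x$ of a domain $A$ is \emph{prime} if it is a nonzero nonunit, $xA=Ax$, and $A/xA$ is a domain.

\begin{theoremC}
Let $A$ be a noetherian domain over $\K=\C(q^{1/2})$, graded by a lattice of weights. Let $\sd$ be a quantum seed in its skew field of fractions whose variables $x_k$ are homogeneous elements of $A$. Assume that
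\begin{enumerate}
\item each frozen variable $x_j$ is prime in $A$, and $x_k\notin x_jA$ for $k\ne j$;
\item $A[x_j^{-1},\ j\text{ frozen}]=\cU(\sd)$;
\item no nontrivial Laurent monomial in the frozen variables is both central and of weight zero.
\end{enumerate}
Then $A=\bU(\sd)$, and all cluster variables are homogeneous elements of $A$.
\end{theoremC}

Besides basic facts on quantum groups and the definitions and commutation relations of \cite{BZ}, we use three published results. They are stated in Section \ref{sec:inputs}, and each is also an input of \cite{QY}:
\begin{enumerate}
\item the Goodearl--Yakimov theorem for unshuffled words, of which we need only the statement;
\item Joseph's theorem that the frozen minors are prime in $R_q[G]$;
\item the Shen--Weng mutation sequences for classical seeds.
\end{enumerate}
No result of \cite{QY} is used. The new arguments are in Sections \ref{sec:lead}--\ref{sec:BZ}.

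Several ideas come from earlier work. The cancellation of frozen denominators that ends the proof of Theorem C is taken from \cite{QY}. Valuations at frozen vertices of commutative cluster algebras are studied in \cite{Fr}. Separating monomials by inner automorphisms is the usual way to study ideals of quantum tori \cite{GL}. The degree in Section \ref{sec:lead} is that of Popov's filtration \cite{Po}, and the leading terms there are a version of string parametrizations \cite{BZstring,Ca}. Repeated maximal divided powers and the normalizing factor in \eqref{eq:lc} also appear in the work of Fei and Liu on global bases \cite{FL}.

\subsection*{Conventions}
All quantum algebras are defined over $\K=\C(q^{1/2})$. We write $\N=\Z_{\ge0}$ and $[a,b]=\{a,a+1,\dots,b\}$.

\section{Quantum cluster algebras}

We fix notation for the constructions of \cite{BZ}. A quantum seed $\sd=(\tB,\Lambda,(x_k)_{k\in I})$ in a skew field $\cF$ has a finite vertex set $I=I_\uf\sqcup I_\fr$ of unfrozen and frozen vertices. Here $\Lambda$ is a skew-symmetric integral form on $\Z^I$. The variables $x_k^{\pm1}$ generate a quantum torus $\LP(\sd)$ with skew field of fractions $\cF$. Its basis $(x^m)_{m\in\Z^I}$ satisfies
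\[
x^{e_k}=x_k,\qquad x^mx^{m'}=q^{\Lambda(m,m')/2}x^{m+m'}.
\]
The columns $b^k\in\Z^I$, $k\in I_\uf$, of the exchange matrix $\tB=(b_{jk})$ satisfy
\begin{equation}\label{eq:compat}
\Lambda(e_j,b^k)=-\delta_{jk}d_k\quad\text{for some }d_k>0.
\end{equation}

Write $b^k=m_+-m_-$, where $m_\pm\in\N^I$ have disjoint supports. The mutation $\mu_k$ replaces $x_k$ by $x_k'=x^{m_+-e_k}+x^{m_--e_k}$, so that
\begin{equation}\label{eq:exch}
x_kx_k'=q^{\Lambda(e_k,m_+)/2}x^{m_+}+q^{\Lambda(e_k,m_-)/2}x^{m_-}.
\end{equation}
The matrix $\tB$ changes by the same rule as for classical seeds. The new form $\Lambda$ records the commutation relations of the new variables. Two seeds are \emph{equivalent} if they are related by mutations and a relabeling.

Let $\bLP(\sd)$ be the span of the $x^m$ with $m_j\ge0$ for all $j\in I_\fr$. With $\td$ running over the seeds equivalent to $\sd$, put
\[
\cU(\sd)=\bigcap_\td\LP(\td),\qquad \bU(\sd)=\bigcap_\td\bLP(\td).
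\]
The algebra $\cA(\sd)$ is generated by the variables of all $\td$, called cluster variables, and the inverses of the frozen ones. The Laurent phenomenon \cite[Section 5]{BZ} says that $\cA(\sd)\subset\cU(\sd)$.

\section{Quantum groups and Berenstein--Zelevinsky seeds}

This section sets up the Lie theoretic notation and states the results that we quote.

\subsection{Quantum function algebras}
Let $\alpha_p$, $\vpi_p$, $s_p$, for $p\in[1,r]$, be the simple roots, fundamental weights and simple reflections. Let $P\supset P^+$ be the weight lattice and the set of dominant weights. Normalize the invariant form by $(\alpha,\alpha)=2$ for short roots, and put $c_{pp'}=(\alpha_p^\vee,\alpha_{p'})$.

The algebra $U_q(\mathfrak g)$ has generators $E_p,F_p,K_p^{\pm1}$. For $(E,F,K)=(E_p,F_p,K_p)$ and $d=(\alpha_p,\alpha_p)/2$, the coproduct of the divided powers is \cite[Chapter 4]{Ja}
\begin{equation}\label{eq:coprod}
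E^{(n)}\mapsto\sum_{a+b=n}q^{dab}E^{(a)}K^b\otimes E^{(b)},\qquad
F^{(n)}\mapsto\sum_{a+b=n}q^{dab}F^{(a)}\otimes F^{(b)}K^{-a}.
\end{equation}

Let $R(\lambda)\simeq V(\lambda)^*\otimes V(\lambda)$ be the space of matrix coefficients of the simple module of highest weight $\lambda$. Then
\[
R:=R_q[G]=\bigoplus_{\lambda\in P^+}R(\lambda)
\]
is a noetherian domain \cite[9.1.9, 9.2.2]{Jbook}. It is a bimodule over $U_q(\mathfrak g)$ by $(x\cdot f\cdot y)(z)=f(yzx)$. It is also graded by $P\times P$: an element $f$ has \emph{weight} $(\gamma,\delta)$ if $f\cdot K_p=q^{(\gamma,\alpha_p)}f$ and $K_p\cdot f=q^{(\delta,\alpha_p)}f$ for all $p$.

The extremal vectors $v_\gamma\in V(\lambda)$, $\gamma\in W\lambda$, are normalized by
\begin{equation}\label{eq:extremal}
v_{s_p\gamma}=F_p^{(n)}v_\gamma\quad\text{and}\quad v_\gamma=E_p^{(n)}v_{s_p\gamma}\qquad\text{if }n=(\gamma,\alpha_p^\vee)\ge0;
\end{equation}
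see \cite[39.3.7]{Lu}. Let $\xi_\gamma\in V(\lambda)^*$ take the value $1$ on $v_\gamma$ and vanish on the other weight spaces. For $\gamma,\delta\in W\lambda$, the \emph{quantum minor} $\Delta_{\gamma,\delta}\in R(\lambda)$ is the function $z\mapsto\xi_\gamma(zv_\delta)$. It spans the part of $R(\lambda)$ of weight $(\gamma,\delta)$. We have $\Delta_{\lambda,\lambda}\Delta_{\mu,\mu}=\Delta_{\lambda+\mu,\lambda+\mu}$.

The algebra $R_q[G^{u,w}]$ is a localization of a quotient of $R$ \cite[Section 9]{BZ}, \cite{GY}. We denote the canonical map by $\pi\colon R\to R_q[G^{u,w}]$. For $u=w=w_0$ it is the localization of $R$ at the $2r$ minors
\begin{equation}\label{eq:frozen}
\Delta_{\vpi_p,w_0\vpi_p},\quad\Delta_{w_0\vpi_p,\vpi_p},\qquad p\in[1,r].
\end{equation}
These satisfy, for $f\in R$ of weight $(\gamma,\delta)$ and $\vpi=\vpi_p$ \cite[(2.22), (2.23)]{Ya},
\begin{equation}\label{eq:normal}
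\Delta_{\vpi,w_0\vpi}f=q^{(w_0\vpi,\delta)-(\vpi,\gamma)}f\Delta_{\vpi,w_0\vpi},\qquad
\Delta_{w_0\vpi,\vpi}f=q^{(w_0\vpi,\gamma)-(\vpi,\delta)}f\Delta_{w_0\vpi,\vpi}.
\end{equation}

\subsection{Seeds associated with signed words}\label{sec:seeds}
A \emph{signed word} for $(u,w)$ is a word $\bi=(i_1,\dots,i_l)$ in $\pm[1,r]$ whose negative letters spell a reduced word for $u$ and whose positive letters spell one for $w$. It is \emph{unshuffled} if the positive letters come first. Let $u_{\le t}$ be the product of the reflections of the negative letters in positions $\le t$. Let $w_{>t}$ be the product for the positive letters in positions $>t$.

Put $I=[-r,-1]\sqcup[1,l]$, $i_k=k$ for $k<0$, and $\ep_k=\operatorname{sign}(i_k)$. Let $k^+$ be the first $j>k$ in $I$ with $|i_j|=|i_k|$, or $\infty$ if there is none. A vertex $k$ is unfrozen if $k>0$ and $k^+<\infty$. The variables of $\sd(\bi)$ are the images under $\pi$ of
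\[
x_k=\Delta_{\gamma_k,\delta_k},\qquad \gamma_k=u_{\le k}\vpi_{|i_k|},\quad \delta_k=w_{>k}^{-1}\vpi_{|i_k|}.
\]
The form is $\Lambda(e_k,e_j)=(\gamma_k,\gamma_j)-(\delta_k,\delta_j)$ for $k>j$. By \cite[Section 10]{BZ}, the minors satisfy $x_kx_j=q^{\Lambda(e_k,e_j)}x_jx_k$. The exchange matrix is
\begin{equation}\label{eq:B}
b_{jk}=\begin{cases}
-\ep_k & k=j^+,\\
\ep_j & j=k^+,\\
-\ep_kc_{|i_j|,|i_k|} & j<k<j^+<k^+,\ \ep_{j^+}=\ep_k,\ \text{ or }\ j<k<k^+<j^+,\ \ep_{k^+}=-\ep_k,\\
\ep_jc_{|i_j|,|i_k|} & k<j<k^+<j^+,\ \ep_{k^+}=\ep_j,\ \text{ or }\ k<j<j^+<k^+,\ \ep_{j^+}=-\ep_j,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The \emph{classical seed} of $\bi$ has the same matrix and the corresponding generalized minors on $G^{u,w}$. For $(w_0,w_0)$ the frozen variables are the minors \eqref{eq:frozen}.

Since $s_{p'}\vpi_p=\vpi_p$ for $p'\ne p$, we have
\begin{equation}\label{eq:slide}
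(\gamma_k,\delta_k)=\big(u_{\le t}\vpi_{|i_k|},\,w_{>t}^{-1}\vpi_{|i_k|}\big)\qquad\text{for }k\le t<k^+.
\end{equation}

A \emph{window} is an interval $\Omega=[a,b]\subset[1,l]$. Its sets of vertices and of \emph{interior} vertices are
\[
J(\Omega)=\{k\mid k\le b,\ k^+\ge a\},\qquad J^\circ(\Omega)=\{k\mid a\le k<k^+\le b\}.
\]
By \eqref{eq:B}, the columns of $\tB$ indexed by $J^\circ(\Omega)$ are supported in $J(\Omega)$. Mutations at interior vertices preserve this property, so their exchange relations involve only $J(\Omega)$.

A \emph{move} either swaps two adjacent letters of opposite signs, or applies a braid relation of length $2,3,4$ or $6$ to consecutive letters of the same sign. Its window consists of the positions involved. By Tits' theorem for $W\times W$, any two signed words for $(u,w)$ are connected by moves.

\subsection{Three known results}\label{sec:inputs}

\begin{theorem}[{\cite[Main Theorem]{GY}}]\label{thm:GY}
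If $\bi$ is unshuffled, then $\sd(\bi)$ is a quantum seed in the skew field of fractions of $R_q[G^{u,w}]$, and $R_q[G^{u,w}]=\cU(\sd(\bi))=\cA(\sd(\bi))$.
\end{theorem}

\begin{theorem}[{\cite[Th\'eor\`eme 3]{Jnote}, \cite[10.3.5]{Jbook}}]\label{thm:J}
The minors \eqref{eq:frozen} are prime elements of $R$.
\end{theorem}

\begin{theorem}[{\cite[Section 3, in particular Proposition 3.7]{SW}}]\label{thm:SW}
Let $\bi,\bi'$ be signed words for $(w_0,w_0)$ that differ by a move with window $\Omega$. Then a sequence of mutations at vertices of $J^\circ(\Omega)$, followed by a relabeling, takes the classical seed of $\bi$ to that of $\bi'$.
\end{theorem}

The sequences for braid relations go back to \cite{FG}; see also \cite[Theorem 3.10]{ES}. By \eqref{eq:slide}, the two words have the same minors at their non-interior vertices. Hence the relabeling fixes the vertices outside $\Omega$, matches the last occurrences in $\Omega$ of each $\pm p$, and takes interior vertices to interior vertices.

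\section{Leading terms in the quantized coordinate ring}\label{sec:lead}

Here we attach a leading coefficient and a degree to each nonzero homogeneous element of $R$.

\subsection{Leading coefficients}
Call the $2r$ operators $f\mapsto E_p\cdot f$ and $f\mapsto f\cdot F_p$ \emph{raising operators}. They preserve each $R(\lambda)$. The first adds $\alpha_p$ to the second component of the weight, and the second adds $\alpha_p$ to the first component. Repeat them periodically to form a sequence $D_1,D_2,\dots$.

For $f\ne0$ of weight $(\gamma,\delta)$, put $f^{[0]}=f$ and
\[
n_t=\max\{n\mid D_t^nf^{[t-1]}\ne0\},\qquad f^{[t]}=D_t^{(n_t)}f^{[t-1]}.
\]
Since $f$ lies in a finite dimensional sub-bimodule, $n_t=0$ for large $t$. The final element $f^{[\infty]}$ is homogeneous and killed by all raising operators. Thus $f^{[\infty]}=c\,\Delta_{\lambda,\lambda}$ for some $\lambda\in P^+$ and $c\in\K^\times$. Define
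\begin{equation}\label{eq:lc}
\nu(f)=(\gamma,\delta,n_1,n_2,\dots)\in\Gamma:=P^2\oplus\bigoplus_{t\ge1}\Z,\qquad
\lc(f)=q^{((\delta,\delta)-(\gamma,\gamma))/4}\,c.
\end{equation}
The exponent lies in $\frac12\Z$ because $\delta-\gamma$ is in the root lattice. Clearly $\lc(af)=a\lc(f)$ for $a\in\K^\times$.

\begin{lemma}\label{lem:lc}
There is a skew-symmetric bilinear form $\theta$ on $\Gamma$ such that the following hold for nonzero homogeneous $f,g\in R$.
\begin{enumerate}
\item[(a)] If $f$ is a quantum minor, then $\lc(f)=1$.
\item[(b)] If $f,g$ have the same weight and $\nu(f)>\nu(g)$ lexicographically, then $\nu(f+g)=\nu(f)$ and $\lc(f+g)=\lc(f)$.
\item[(c)] $\nu(fg)=\nu(f)+\nu(g)$ and $\lc(fg)=q^{\theta(\nu(f),\nu(g))/2}\lc(f)\lc(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:extremal}, each step takes a minor to a minor, so $c=1$. Moreover $(\gamma,\gamma)=(\delta,\delta)$ for a minor.

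(b) The sequence $(n_t)$ of $f$ is the lexicographically largest finitely supported sequence with $\cdots D_2^{(n_2)}D_1^{(n_1)}f\ne0$. This operator kills $g$, and the operator of any larger sequence kills both $f$ and $g$.

(c) Consider one step. Let $f,g$ have weights $(\gamma,\delta)$ and $(\gamma',\delta')$. Let $D$ be a raising operator with simple root $\alpha$, and put $d=(\alpha,\alpha)/2$. Let $a,b$ be maximal with $D^af\ne0$ and $D^bg\ne0$. By \eqref{eq:coprod}, $D^{a+b+1}(fg)=0$ and
\[
D^{(a+b)}(fg)=q^e\,(D^{(a)}f)(D^{(b)}g),\qquad
e=\begin{cases}dab+b(\delta,\alpha)&\text{if $D$ comes from $E_p$},\\ -dab-a(\gamma',\alpha)&\text{if $D$ comes from $F_p$}.\end{cases}
\]
This element is nonzero since $R$ is a domain.

Put $\kappa=(\gamma,\gamma')-(\delta,\delta')$, and let $\tilde\kappa$ be the same expression for $D^{(a)}f$ and $D^{(b)}g$. Let $\mu,\mu'$ be the components of the weights of $f,g$ that $D$ raises. In both cases
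\[
2e=(\kappa-\tilde\kappa)+(b\mu-a\mu',\alpha).
\]

Now apply this to $D_1,D_2,\dots$ in turn. We get $\nu(fg)=\nu(f)+\nu(g)$. The terms $\kappa-\tilde\kappa$ telescope, and the last $\tilde\kappa$ is zero. Hence
\begin{equation}\label{eq:top}
(fg)^{[\infty]}=q^{(\kappa+\theta)/2}f^{[\infty]}g^{[\infty]},\qquad
\theta=\sum_t(n_t'\mu_t-n_t\mu_t',\alpha_{(t)}).
\end{equation}
Here $\alpha_{(t)}$ is the root of $D_t$, $\mu_t$ is the component of the weight of $f^{[t-1]}$ raised by $D_t$, and primes refer to $g$. Each $\mu_t$ is a linear function of $\nu(f)$, so $\theta$ is a skew-symmetric bilinear form in $\nu(f),\nu(g)$. Finally, the normalizing factor in \eqref{eq:lc} for $fg$ is $q^{-\kappa/2}$ times the product of those for $f$ and $g$.
\end{proof}

\begin{example}
For $G=SL_2$ let $a,b,c,d$ be the minors of weights $(\vpi,\vpi)$, $(\vpi,-\vpi)$, $(-\vpi,\vpi)$, $(-\vpi,-\vpi)$. The word $(1,-1)$ has variables $b,a,c$ and exchange relation $ad=1+q\,bc$. Both $ad$ and $q\,bc$ have leading coefficient $q$.
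\end{example}

\subsection{Peter--Weyl degrees}
Order $P$ lexicographically by the coordinates in the basis of simple roots. This total order is compatible with addition, refines the dominance order, and makes nonzero dominant weights positive. Write $f=\sum_\lambda f_\lambda$ with $f_\lambda\in R(\lambda)$. For $f\ne0$, let $\deg f$ be the largest $\lambda$ with $f_\lambda\ne0$.

\begin{lemma}\label{lem:deg}
Let $f,g\in R$ be nonzero and homogeneous, and let $f$ have weight $(\gamma,\delta)$.
\begin{enumerate}
\item[(a)] $\deg(fg)=\deg f+\deg g$.
\item[(b)] $\deg f\ge y^{-1}\gamma$ and $\deg f\ge y^{-1}\delta$ for all $y\in W$.
\item[(c)] If $\gamma,\delta\in W\lambda$ with $\lambda\in P^+$, and $\deg f\le\lambda$, then $f\in\K\Delta_{\gamma,\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The product $R(\lambda)R(\mu)$ lies in the sum of the $R(\eta)$ with $\eta\le\lambda+\mu$. So it suffices to show that $f_\lambda g_\mu$ has a nonzero component in $R(\lambda+\mu)$ when $f_\lambda,g_\mu\ne0$. By \eqref{eq:top}, $(f_\lambda g_\mu)^{[\infty]}$ is a nonzero multiple of $\Delta_{\lambda,\lambda}\Delta_{\mu,\mu}\in R(\lambda+\mu)$. The claim follows because the raising operators preserve each $R(\eta)$.

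(b), (c) If $f_\eta\ne0$, then $y^{-1}\gamma$ and $y^{-1}\delta$ are weights of $V(\eta)$, so they are at most $\eta$. This proves (b). In (c) it forces $\eta=\lambda$.
\end{proof}

\section{Quantum partial compactifications via valuations}\label{sec:val}

This section contains the proof of Theorem C and its application to one seed of $R_q[G]$.

\begin{proof}[Proof of Theorem C]
Put $\cU=\cU(\sd)$. The grading defines an action of a complex torus $H$ on $A$, on $\cU$ and on the skew field of fractions $\cF$. We call $H$-eigenvectors homogeneous.

\emph{Step 1. All cluster variables are homogeneous.} Suppose that the variables of a seed $\td$ are homogeneous, and mutate at $k$. If $x^{m_+}$ and $x^{m_-}$ had different weights, both summands of $x_k'\in\cU$ would lie in $\cU\subset\LP(\mu_k\td)$. Since $x^{m_+}$ is a unit of $\LP(\mu_k\td)$, so would be $x_k$. But $x_k$ is a sum of two distinct monomials of this quantum torus, whose units are scalar multiples of monomials. So the weights agree and $x_k'$ is homogeneous.

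\emph{Step 2. The frozen valuations are monomial.} For $j\in I_\fr$ and $0\ne a\in A$, put
\[
v_j(a)=\max\{n\mid a\in x_j^nA\}.
\]
This is finite because $A$ is a noetherian domain, and it is a valuation because $x_j$ is prime. It extends to a valuation on $\cF$ that is trivial on $\K$. It is invariant under $H$ and, like every $\Z$-valued valuation, under conjugation.

Take any seed $\td$ equivalent to $\sd$. Its monomials $x^m$ are joint eigenvectors for $H$ and for the conjugations by the variables of $\td$. We claim that distinct monomials have distinct joint eigenvalues. Indeed, let $x^m$ be fixed by all these automorphisms. Then $\Lambda(m,\cdot)=0$, so $m_k=0$ for unfrozen $k$ by \eqref{eq:compat}. Thus $x^m$ is a central frozen monomial of weight zero, and $m=0$ by hypothesis (3).

The subspace $\{f\in\LP(\td)\mid v_j(f)\ge n\}$ is stable under these automorphisms, so it is spanned by monomials. Therefore
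\begin{equation}\label{eq:monomial}
v_j\Big(\sum_mc_mx^m\Big)=\min_{c_m\ne0}v_j(x^m).
\end{equation}

\emph{Step 3. In every seed, $v_j(x_k)=\delta_{jk}$.} For $\sd$ this is hypothesis (1). If it holds for $\td$, then \eqref{eq:monomial} gives $v_j(x_k')=\min((m_+)_j,(m_-)_j)=0$, so it holds for $\mu_k\td$.

\emph{Step 4.} By Steps 2 and 3, $\bLP(\td)$ consists of the $f\in\LP(\td)$ with $v_j(f)\ge0$ for all $j\in I_\fr$. Hence
\[
\bU(\sd)=\{f\in\cU\mid v_j(f)\ge0\text{ for all }j\in I_\fr\}.
\]
This set contains $A$ and all cluster variables. Conversely, by hypothesis (2) any element of it can be written as $f=z^{-1}a$, where $a\in A$ and $z$ is a product of frozen variables. If $x_j$ occurs in $z$, then $v_j(a)\ge v_j(z)>0$. So $a\in x_jA$ and we may cancel $x_j$. Repeating this gives $f\in A$.
\end{proof}

Fix an unshuffled word $\bi_0$ for $(w_0,w_0)$ and put $\sd_0=\sd(\bi_0)$.

\begin{proposition}\label{prop:B}
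We have $R=\bU(\sd_0)$, and all cluster variables of $\sd_0$ are homogeneous elements of $R$.
\end{proposition}

\begin{proof}
We check the hypotheses of Theorem C. Hypothesis (2) is Theorem \ref{thm:GY}, and the frozen variables are prime by Theorem \ref{thm:J}. Suppose that $x_k=x_ja$ with $a\in R$. Then $a$ is homogeneous, and $\deg a=\vpi_{|i_k|}-\vpi_{|i_j|}$ by Lemma \ref{lem:deg}(a). This weight is dominant only if it is zero. So $a\in\K$ and $k=j$, which proves (1).

For (3), consider a frozen monomial
\[
z=\prod_p\Delta_{\vpi_p,w_0\vpi_p}^{a_p}\Delta_{w_0\vpi_p,\vpi_p}^{a_p'},\qquad \mu=\sum_pa_p\vpi_p,\quad\mu'=\sum_pa_p'\vpi_p.
\]
If $z$ has weight zero, then $\mu+w_0\mu'=0$. By \eqref{eq:normal}, conjugation by $z$ multiplies an element of weight $(\gamma,\delta)$ by
\[
q^{(w_0\mu'-\mu,\gamma)+(w_0\mu-\mu',\delta)}.
\]
If $z$ is central, comparing $\Delta_{\vpi_p,\vpi_p}$ with $\Delta_{s_p\vpi_p,\vpi_p}$ gives $(w_0\mu'-\mu,\alpha_p)=0$ for all $p$. The two conditions together give $\mu=\mu'=0$.
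\end{proof}

\section{Cluster structures on quantum double Bruhat cells}\label{sec:BZ}

We now deduce Theorems A and B. Until Section \ref{sec:descent}, a cluster variable means one in the mutation class of $\sd_0$. By Proposition \ref{prop:B}, it has a weight, a degree and a leading coefficient.

\subsection{Recognizing quantum minors}

\begin{proposition}\label{prop:recog}
Every cluster variable $z$ satisfies $\lc(z)=1$. Consequently, if $z$ has weight $(\gamma,\delta)$ with $\gamma,\delta\in W\vpi_p$, and $\deg z\le\vpi_p$, then $z=\Delta_{\gamma,\delta}$.
\end{proposition}

\begin{proof}
The variables of $\sd_0$ have leading coefficient $1$ by Lemma \ref{lem:lc}(a). Suppose that the same holds for the variables $x_j$ of some seed. Applying Lemma \ref{lem:lc}(c) to their commutation relations gives $\theta(\nu(x_j),\nu(x_k))=\Lambda(e_j,e_k)$. It follows that
\[
\theta(\nu(x^m),\nu(x^{m'}))=\Lambda(m,m')\quad\text{and}\quad\lc(x^m)=1\qquad\text{for }m,m'\in\N^I.
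\]

Mutate at $k$. The two monomials in \eqref{eq:exch} have the same weight. They have different values of $\nu$, because $\Lambda(e_k,m_+)\ne\Lambda(e_k,m_-)$ by \eqref{eq:compat}. Let $x^m$ be the one with the larger value. By Lemma \ref{lem:lc}(b),
\[
\nu(x_kx_k')=\nu(x^m),\qquad\lc(x_kx_k')=q^{\Lambda(e_k,m)/2}.
\]
On the other hand, Lemma \ref{lem:lc}(c) gives $\nu(x_k')=\nu(x^m)-\nu(x_k)$ and
\[
\lc(x_kx_k')=q^{\theta(\nu(x_k),\,\nu(x^m)-\nu(x_k))/2}\lc(x_k')=q^{\Lambda(e_k,m)/2}\lc(x_k').
\]
Hence $\lc(x_k')=1$, and the first statement follows by induction. The second follows from Lemmas \ref{lem:deg}(c) and \ref{lem:lc}(a).
\end{proof}

\subsection{The open double Bruhat cell}

\begin{proposition}\label{prop:move}
For every signed word $\bi$ for $(w_0,w_0)$, $\sd(\bi)$ is a quantum seed equivalent to $\sd_0$. If $\bi'$ differs from $\bi$ by a move, then the mutations and the relabeling of Theorem \ref{thm:SW} take $\sd(\bi)$ to $\sd(\bi')$.
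\end{proposition}

\begin{proof}
All signed words are connected to $\bi_0$ by moves. So it suffices to prove the second statement, assuming that $\sd(\bi)$ is a quantum seed equivalent to $\sd_0$.

Let $\Omega=[a,b]$ be the window of the move. Apply the mutations and the relabeling to $\sd(\bi)$, and call the result $\td$. Its exchange matrix is that of $\bi'$. The quantum exchange relations are homogeneous, and the classical ones have the same exponents. So the quantum and classical variables have the same weights at every stage. Thus the variable $z_k$ of $\td$ has the same weight as the minor $x_k(\bi')$.

It is enough to prove that
\begin{equation}\label{eq:goal}
\deg z_k\le\vpi_{|i_k'|}\qquad\text{for all }k.
\end{equation}
Indeed, Proposition \ref{prop:recog} then gives $z_k=x_k(\bi')$, and the forms $\Lambda$ agree because they record the commutation relations. The inequality is clear for variables that were not mutated. For the others there are two cases.

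\emph{A swap of letters of opposite signs.} There is no interior vertex unless the two letters are $\pm p$ for the same $p$. In that case the only interior vertex is $a$, and the new variable is $z_a$. By \eqref{eq:B}, one monomial in the exchange relation at $a$ is a product of two minors of degree $\vpi_p$. The other has degree
\[
-\sum_{p'\ne p}c_{p'p}\vpi_{p'}=2\vpi_p-\alpha_p.
\]
So $\deg(x_az_a)\le2\vpi_p$, and $\deg z_a\le\vpi_p$ by Lemma \ref{lem:deg}(a).

\emph{A braid relation.} Suppose that the letters are positive, so that $y=u_{\le t}$ is constant for $a-1\le t\le b$. Call a nonzero homogeneous $f\in R$ \emph{extremal} if the first component of its weight is $y(\deg f)$. By Lemma \ref{lem:deg}(a), if two of $f,g,fg$ are extremal, so is the third. By \eqref{eq:slide}, the variables of $\sd(\bi)$ indexed by $J(\Omega)$ are extremal.

Mutation at an interior vertex $k$ preserves this property. Indeed, the two monomials in \eqref{eq:exch} are extremal of the same weight, so they have the same degree $\lambda$. Then $x_kx_k'$ has degree at most $\lambda$, and at least $\lambda$ by Lemma \ref{lem:deg}(b). Hence $x_kx_k'$ is extremal, and so is $x_k'$.

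Thus each mutated variable $z_k$ is extremal. Its degree is therefore a dominant weight in $W\vpi_{|i_k'|}$, that is, $\vpi_{|i_k'|}$. For negative letters, use the second component of the weight and $y=w_{>b}^{-1}$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem B]
The algebra $\bU$ depends only on the equivalence class of the seed. So the theorem follows from Propositions \ref{prop:B} and \ref{prop:move}.
\end{proof}

\subsection{Arbitrary double Bruhat cells}\label{sec:descent}

\begin{proof}[Proof of Theorem A]
Fix a reduced word $\mathbf a$ for $w_0w^{-1}$ in positive letters and a reduced word $\mathbf b$ for $u^{-1}w_0$ in negative letters. If $\bi$ is a signed word for $(u,w)$, then $\hat\bi=(\mathbf a,\bi,\mathbf b)$ is a signed word for $(w_0,w_0)$. Let $\Omega$ be the window occupied by $\bi$.

Identify $J(\Omega)$ with the vertex set of $\sd(\bi)$, the last vertex before $\Omega$ with letter $\pm p$ corresponding to $-p$. Then $J^\circ(\Omega)$ is the set of unfrozen vertices. Define the \emph{restriction} of a seed equivalent to $\sd(\hat\bi)$ by keeping the vertices in $J(\Omega)$ and the columns in $J^\circ(\Omega)$, and applying $\pi$ to the variables. This makes sense because the variables lie in $R$. By \eqref{eq:B} and \eqref{eq:slide}, the restriction of $\sd(\hat\bi)$ is $\sd(\bi)$.

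Suppose that $\sd(\bi)$ is a quantum seed of $R_q[G^{u,w}]$, and let $\bi'$ differ from $\bi$ by a move. By Proposition \ref{prop:move}, $\sd(\hat\bi')$ is obtained from $\sd(\hat\bi)$ by mutations at vertices of $J^\circ(\Omega)$ and a relabeling. By the remark after Theorem \ref{thm:SW}, the relabeling respects $J(\Omega)$ and $J^\circ(\Omega)$.

These mutations commute with restriction. For the matrices this is immediate from the mutation rules. For the variables, each exchange relation \eqref{eq:exch} is an identity in $R$ that involves only $x_k'$ and variables indexed by $J(\Omega)$. Its image under $\pi$ is the exchange relation of the restricted seed. Since $\pi(x_k)\ne0$, the element $\pi(x_k')$ is the mutated variable of that seed.

Therefore $\sd(\bi')$ is a quantum seed equivalent to $\sd(\bi)$. Starting from an unshuffled word and Theorem \ref{thm:GY}, we conclude that all $\sd(\bi)$ are equivalent quantum seeds of $R_q[G^{u,w}]$. The algebras $\cU$ and $\cA$ depend only on the equivalence class, so both equal $R_q[G^{u,w}]$ for every signed word.
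\end{proof}

\end{document}
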